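# Lie pairs with vanishing Atiyah class on open manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complex manifold of dimension $n$, the Chern–Weil forms of a holomorphic connection vanish in degrees above $n$. We prove a converse for open almost complex manifolds of finite type whose tangent bundle is generated in K-theory by line bundles. If the line bundles satisfy this vanishing condition, then the almost complex structure is homotopic to a complex structure for which they and the tangent bundle have zero Atiyah class. No torsion obstruction occurs, and the manifold need not have the homotopy type of a Stein $n$-fold. We prove the same for Lie pairs of transversely holomorphic foliations, by constructing submersions to affine orbifolds.

## Introduction

The Atiyah class of a holomorphic vector bundle vanishes exactly when the bundle has a holomorphic connection [At]. The Chern–Weil forms of such a connection are holomorphic. On a manifold of complex dimension $n$ they therefore vanish in degrees above $n$, which is half the real dimension. Molino [Mo] studied the corresponding class for foliations. Chen, Stiénon and Xu [CSX] placed both classes in the theory of Lie pairs, and Liao [Li] identified the Atiyah class of any Lie pair with that of its pullback dg Lie algebroid. These works start from a given Lie pair. We consider the existence problem: *is the vanishing of Chern–Weil forms the only obstruction to finding a Lie pair with zero Atiyah class?*

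Without the condition on the Atiyah class, existence on open manifolds is now understood. After partial results of Landweber [La], Adachi [Ad] and Samuelsen [Sa], the preprint [GLA] shows that every almost complex structure on an open manifold is homotopic to an integrable one. That statement gives no control of the Atiyah class.

The general source of holomorphic connections known to us is Stein geometry. For $n\ge3$, Eliashberg's theorem [El] applies to manifolds with handles of index at most $n$, where the Chern–Weil condition is empty. Hurder [Hu] proved a connectivity theorem in the analogous range for Riemannian foliations. Going further meets a difficulty absent from the smooth theory. A holomorphic connection that is flat on an open set is flat everywhere, so flat and curved pieces cannot be glued.

Our first result allows handles of every index up to $2n-1$.

**Theorem A.** *Let $n\ge3$, and let $M$ be the interior of a compact connected $2n$-manifold with nonempty boundary. Let $J$ be an almost complex structure on $M$, and let $\ell_1,\dots,\ell_r$ be complex line bundles. Assume that the class of $(T_M,J)$ lies in the subring of $K^0(M)$ generated by the $\ell_i^{\pm1}$. The following are equivalent.*

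1. *$J$ is homotopic to a complex structure for which $T_M$ has a holomorphic connection and each $\ell_i$ has a holomorphic structure with a holomorphic connection.*
2. *The $\ell_i$ have smooth connections whose curvatures satisfy $\Omega_{i_1}\wedge\dots\wedge\Omega_{i_k}=0$ whenever $2k>n$.*

This is a special case of a theorem on foliations. Put $R=\mathbb Q[x_1,\dots,x_r]$ with $|x_i|=2$, and $R_n=R/R^{>n}$, both with zero differential.

**Theorem B.** *Let $n\ge3$, and let $M$ be an open manifold with the homotopy type of a finite complex of dimension at most $2n-1$. Let $E$ be a complex vector bundle of rank $n$ and $\theta:T_M\to E$ a surjection of real vector bundles. Assume that $[E]$ lies in the subring of $K^0(M)$ generated by line bundles $\ell_1^{\pm1},\dots,\ell_r^{\pm1}$. The following are equivalent.*

1. *$\theta$ is homotopic to the normal projection of a transversely holomorphic foliation whose Lie pair $(L,A)$ has zero Atiyah class, and for which each $\ell_i$ is an $A$-module with zero Atiyah class.*
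2. *The $\ell_i$ have connections as in Theorem A(2).*
3. *There is a morphism $R_n\to\Omega(M;\mathbb C)$ in the homotopy category of commutative dg algebras that sends $x_i$ to $c_1(\ell_i)$ in cohomology.*

*When these conditions hold, the foliation can be defined by a submersion to an affine orbifold of dimension $n$.*

The proof has two parts. We first show that the bundles are pulled back from a complex made of cells of dimension at most $n$ and of classifying spaces of finite abelian groups of rank at most $n$. We then map this complex to an $n$-dimensional affine orbifold, whose isotropy groups carry the torsion above degree $n$. Every algebraic vector bundle on an affine orbifold has a connection, so no connections have to be glued.

The orbifold is a generic linear section of a root stack [Ca]. Roots of unity were used to detect torsion characteristic classes of foliations by Bott and Heitsch [BH]. The complexes of Section 2.3 are variants of those of Davis and Januszkiewicz [DJ].

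These results fall short of a full answer to the opening question. The hypothesis on $[E]$ is a real restriction, and we do not know whether the converse holds without it. It is automatic when $H^{\mathrm{even}}(M;\mathbb Z)$ is generated in degree two; see Section 3.4.

### Notations and conventions

An open manifold is connected, noncompact and without boundary. Homology has integer coefficients unless others are indicated, and relative groups of a map are formed with its mapping cylinder. A $(-1)$-connected space is a nonempty one. We write $\mu_m$ for the group of $m$-th roots of unity and $\mu_\infty$ for the discrete group of all roots of unity.

In Theorem B(1), the homotopy is through surjections, and the normal bundle is identified with $E$ as a complex vector bundle.

## 1. Preliminaries

### 1.1. Atiyah class of a Lie pair

Let $A$ be a Lie subalgebroid of a complex Lie algebroid $L$, and put $B=L/A$. Given an $A$-module $V$, extend its flat $A$-connection to an $L$-connection $\nabla$. The curvature $R^\nabla$ induces a section of $A^\vee\otimes B^\vee\otimes\operatorname{End}V$. This section is a cocycle, and its class in $H^1_{\mathrm{CE}}(A,B^\vee\otimes\operatorname{End}V)$ is the **Atiyah class** of $V$. It vanishes if and only if $\nabla$ can be chosen with
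$$R^\nabla(a,-)=0\qquad\text{for all }a\in\Gamma(A); \tag{1}$$
see [CSX]. The Atiyah class of the pair $(L,A)$ is that of $B$ with the Bott representation.

A **transversely holomorphic foliation** of complex codimension $n$ is given by local submersions $M\supset O\to\mathbb C^n$ that differ by biholomorphisms. Its Lie pair is $L=T_M\otimes\mathbb C$, with $A$ the common kernel of the pullbacks of $dz_1,\dots,dz_n$. Then $B$ is the normal bundle, of complex rank $n$. If $\dim M=2n$, the foliation is a complex structure and $A=T^{0,1}_M$.

### 1.2. Two classical theorems

**Theorem 1.1** (Gromov [Gr], Phillips [Ph]). *Let $X$ be a foliated manifold with normal projection $\mathrm{pr}:T_X\to\nu_X$, and let $M$ be an open manifold. Every fiberwise surjective bundle map $T_M\to\nu_X$ is homotopic, through such maps, to $\mathrm{pr}\circ df$ for a smooth map $f:M\to X$ transverse to the foliation.*

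**Theorem 1.2** (Hamm–Lê [HL]; see also [GM, Part II, §1.2]). *Let $Y\subset\mathbb P^e$ be a smooth connected quasi-projective variety of dimension $d$. For a generic linear subspace $H$ of codimension $c\le d$, the pair $(Y,Y\cap H)$ is $(d-c)$-connected.*

We also use the standard theory of Sullivan models and their spatial realizations [FHT].

## 2. Affine orbifolds

### 2.1. Lie pairs induced by submersions

An **affine orbifold** $[P/G]$ consists of a smooth complex affine variety $P$ and an algebraic action of a reductive group $G$ with finite stabilizers. Its dimension is $n=\dim P-\dim G$. Its tangent bundle is the $G$-bundle $\nu=T_P/\mathfrak g$.

A **submersion** $M\to[P/G]$ is a smooth principal $G$-bundle $\widehat M\to M$ with an equivariant submersion $\widehat M\to P$. The orbits form a holomorphic foliation of $P$, which induces a transversely holomorphic foliation of $M$. Every $G$-bundle on $P$ pulls back to $\widehat M$ and descends to $M$. In this way $\nu$ induces the normal bundle.

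**Lemma 2.1.** *For the Lie pair of a submersion $M\to[P/G]$, every algebraic $G$-vector bundle $V$ on $P$ induces an $A$-module with zero Atiyah class. In particular, the Lie pair has zero Atiyah class.*

*Proof.* Since $P$ is affine, $V$ has an algebraic connection and the subbundle $\mathfrak g\subset T_P$ has an algebraic complement. Hence there are algebraic connections $\nabla$ such that $\nabla_\xi$ is the infinitesimal action of $\xi$, for every $\xi\in\mathfrak g$. They form an affine space on which $G$ acts rationally. Since $G$ is reductive, one of them is invariant. For this connection,
$$R^\nabla(\xi,v)=[\nabla_\xi,\nabla_v]-\nabla_{[\xi,v]}=0 .$$
Thus $(V,\nabla)$ is locally pulled back from a holomorphic bundle with holomorphic connection on the local orbit space.

The pullback of $\nabla$ to $\widehat M$ is invariant and agrees with the action along the fibers, so it descends to $M$. There it is locally pulled back along the submersions defining the foliation. It is therefore flat along $A$ and satisfies (1). For $V=\nu$, the local bundle is the holomorphic tangent bundle, so the $A$-module is the Bott representation. ∎

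**Lemma 2.2.** *Let $M$ be open and $\theta:T_M\to E$ surjective. Suppose that a principal $G$-bundle $\widehat M$ has a continuous equivariant map to $P$ under which $\nu$ induces a complex bundle isomorphic to $E$. Then $\theta$ is homotopic to the normal projection of a submersion $M\to[P/G]$ whose principal bundle is isomorphic to $\widehat M$.*

*Proof.* Choose a $(\dim M)$-connected manifold $Q'$ with a free proper $G$-action. The images of the sets $\{p\}\times Q'$ foliate $X=(P\times Q')/G$, with normal bundle induced by $\nu$.

An equivariant map $\widehat M\to Q'$, together with the given map to $P$, defines $f_0:M\to X$ with $f_0^*\nu_X\cong E$. Apply Theorem 1.1 to $\theta$. The resulting transverse map $f$ is a submersion to $[P/G]$. Along the homotopy from $f_0$ to $f$, the pullbacks of the complex bundle $\nu_X$ are isomorphic, as are those of the principal bundle $P\times Q'\to X$. ∎

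### 2.2. An orbifold with highly connected strata

Fix integers $N,m\ge1$ and $k\ge0$. Put
$$G=(\mathbb C^*)^N\times GL_k(\mathbb C),\qquad F=\mu_m^N\subset G .$$
Let $\mathbb C^N\oplus\mathbb C^k$ be the standard representation of $G$. For $S\subset\{1,\dots,N\}$, let $\mu_m^S\subset F$ be the corresponding coordinate subgroup.

**Proposition 2.3.** *There is an affine orbifold $[P/G]$ of dimension $n$ with the following properties.*

(a) *On $P\times_GEG$, the bundle $\nu$ is stably isomorphic to the bundle associated with $\mathbb C^N\oplus\mathbb C^k$.*

(b) *For $|S|\le n$, the fixed set $P_S$ of $\mu_m^S$ is $(n-|S|-1)$-connected. In particular, $P$ is $(n-1)$-connected.*

*Proof.* **The ambient variety.** Embed $\bar G=G/F$ in some $GL_a$. For large $b$, the variety $GL_{a+b}/GL_b$ is $n$-connected. It is a principal $\bar G$-bundle over $Y_1=GL_{a+b}/(\bar G\times GL_b)$, and both varieties are affine.

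Let $V$ be the bundle on $Y_1$ associated with $\mathbb C^k$. Choose an algebraic bundle $C$ with $T_{Y_1}\oplus C$ trivial. Let $Y_0$ be the total space of $C\oplus V$, and let $Q\to Y_0$ be the pulled-back principal bundle. Then $Q$ is smooth, affine and $n$-connected, and $T_{Y_0}$ is stably isomorphic to the pullback of $V$. We may assume $\dim Y_0\ge n$.

Put $\widetilde P=Q\times\mathbb C^N$, with $G$ acting on $Q$ through $\bar G$. The stabilizer of $(q,z)$ is $\mu_m^S$, where $S=\{j:z_j=0\}$. Let $\bar G$ act on a second copy of $\mathbb C^N$ through the $m$-th powers of the coordinate characters, and put $Y=Q\times_{\bar G}\mathbb C^N$. This is a smooth affine variety, and
$$\rho:\widetilde P\to Y,\qquad \rho(q,z)=[q,z_1^m,\dots,z_N^m],$$
is $G$-invariant.

Let $\widetilde P_S$ be the locus where $z_j=0$ for $j\in S$. Let $\widetilde P_S^\circ\subset\widetilde P_S$ be the open subset where all other coordinates are nonzero, and put $Y_S^\circ=\rho(\widetilde P_S^\circ)$. The variety $Y_S^\circ$ is smooth and connected, of codimension $|S|$ in $Y$. The map $\widetilde P_S^\circ\to Y_S^\circ$ is a fiber bundle with fiber $G/\mu_m^S$.

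**The linear section.** Embed $Y$ as a closed subvariety of an affine space. Choose an affine subspace $H$ of codimension $c=\dim Y-n$ that is transverse to every $Y_S^\circ$ and satisfies Theorem 1.2 for all $Y_S^\circ$ with $|S|\le n$. Set $P=\rho^{-1}(H)$.

The $c$ invariant equations defining $P$ have independent differentials along $P$, even after restriction to any $\widetilde P_S^\circ$. Hence $P$ is smooth, affine and transverse to all the strata, and $[P/G]$ has dimension $n$. With $\widetilde\nu=T_{\widetilde P}/\mathfrak g$, there are exact sequences of $G$-bundles
$$0\to\nu\to\widetilde\nu|_P\to\mathbb C^c\to0,\qquad
0\to\mathbb C^N\to\widetilde\nu\to T_{Y_0}\to0,$$
where $G$ acts trivially on $\mathbb C^c$. This proves (a).

**Homology of the fixed sets.** We have $P_S=P\cap\widetilde P_S$. Put $P_S^\circ=P\cap\widetilde P_S^\circ$. Pullback along a fiber bundle preserves the connectivity of a pair. Theorem 1.2 therefore gives
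$$(\widetilde P_S^\circ,P_S^\circ)\ \text{ is $(n-|S|)$-connected for }|S|\le n. \tag{2}$$

Fix $S$ with $|S|\le n$. Let $O_i\subset\widetilde P_S$ be the open set where at most $|S|+i$ coordinates vanish. Then $O_i\setminus O_{i-1}$ is a closed submanifold of $O_i$ of complex codimension $i$, transverse to $P_S$. The Thom isomorphism gives an exact sequence
$$H_j(O_{i-1},O_{i-1}\cap P)\to H_j(O_i,O_i\cap P)\to
\bigoplus_{\substack{S'\supset S\\ |S'|=|S|+i}}H_{j-2i}(\widetilde P_{S'}^\circ,P_{S'}^\circ).$$
If $j\le n-|S|$, then $j-2i\le n-|S'|$. So the last term vanishes, by (2) when $|S'|\le n$ and because its degree is negative otherwise. Induction on $i$ gives $H_j(\widetilde P_S,P_S)=0$ for $j\le n-|S|$.

Since $\widetilde P_S\simeq Q$ is $n$-connected, $P_S$ is nonempty and has zero reduced homology in degrees below $n-|S|$.

**Fundamental groups.** Suppose $n-|S|\ge2$. By (2),
$$\pi_1(P_S^\circ)\cong\pi_1(\widetilde P_S^\circ)=\mathbb Z^{N-|S|}.$$
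This group is generated by meridians of the divisors $z_j=0$, $j\notin S$. Each $P_{S\cup\{j\}}^\circ$ is nonempty, so by transversality each generator is represented by the boundary of a small disc in $P_S$. The map $\pi_1(P_S^\circ)\to\pi_1(P_S)$ is onto, because the complement is a divisor. Thus $P_S$ is simply connected, and the Hurewicz theorem gives (b). ∎

### 2.3. The fat wedge

For $m\le\infty$, let $C_m$ be the cone on the discrete set $\mu_m$, regarded as a graph with central vertex $0$. Define
$$\Sigma_m=\{z\in C_m^N:\ z_j\notin\mu_m\text{ for at most $n$ indices }j\},\qquad
W_m=\Sigma_m\times_{\mu_m^N}(E\mu_m)^N .$$
We use functorial CW models for $E\mu_m$, so that $W_\infty$ is the union of the $W_m$ with $m$ finite. Each $W_m$ is a subcomplex of $(C_m\times_{\mu_m}E\mu_m)^N$, which is a model of $B\mu_m^N$. In particular, $W_m$ carries a principal $G$-bundle.

**Lemma 2.4.** *For finite $m$, the bundle over $W_m$ with fiber $P$ has a section.*

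*Proof.* It suffices to construct an $F$-equivariant map $\Sigma_m\to P$. Consider an $i$-cell of $\Sigma_m$ on which exactly the coordinates in $S$ are $0$. Its stabilizer is $\mu_m^S$, which fixes it pointwise, and $i+|S|\le n$. An equivariant map on the $(i-1)$-skeleton sends its boundary into $P_S$. By Proposition 2.3(b), this map extends over the cell with values in $P_S$. Do this for one cell in each orbit and extend by equivariance. ∎

**Lemma 2.5.** *$H_j(B\mu_\infty^N,W_\infty)=0$ for $j\le2n$.*

*Proof.* The pair $(C_\infty\times_{\mu_\infty}E\mu_\infty,\ E\mu_\infty)$ is homotopy equivalent to $(B\mu_\infty,*)$. Filter the $N$-fold product by the number of coordinates outside $E\mu_\infty$. The successive quotients above $W_\infty$ are wedges of smash powers $(B\mu_\infty)^{\wedge s}$ with $s\ge n+1$.

The reduced homology of $B\mu_\infty$ is $\mathbb Q/\mathbb Z$ in odd degrees and zero in even degrees. We have $\mathbb Q/\mathbb Z\otimes\mathbb Q/\mathbb Z=0$ and $\operatorname{Tor}(\mathbb Q/\mathbb Z,\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$. By the Künneth formula, the reduced homology of the $s$-th smash power starts in degree $2s-1\ge2n+1$. ∎

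## 3. Existence of Lie pairs with zero Atiyah class

In Sections 3.1–3.3 we use the notation of Theorem B. Fix a finite simplicial complex $K\simeq M$ of dimension at most $2n-1$. Put $T=(\mathbb C^*)^r$, and let $x:K\to BT$ classify $(\ell_1,\dots,\ell_r)$.

### 3.1. Separating the torsion

**Proposition 3.1.** *Assume condition (3) of Theorem B. Then $x$ factors up to homotopy through a finite complex $X$ with the following structure. It is obtained from a subcomplex $X_0$ by attaching cells of dimension at most $n$, and $X_0\to BT$ factors through $B\mu_\infty^r$.*

*Proof.* Let $R\otimes\Lambda U\to R_n$ be the minimal relative Sullivan model of $R\to R_n$. The graded space $U$ is of finite type and lies in degrees at least $n$. Let $\mathcal A$ be the algebra of rational polynomial forms on $K$, which vanishes in degrees at least $2n$. Choose cocycles representing the $c_1(\ell_i)$. They define a morphism $a:R\to\mathcal A$.

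We claim that $a$ extends to $R\otimes\Lambda U$. By the de Rham theorem and condition (3), there is a morphism $R\otimes\Lambda U\to\mathcal A\otimes\mathbb C$ whose restriction to $R$ is homotopic to $a$. By the homotopy extension property, there is such a morphism $\phi$ whose restriction equals $a$.

Every product of two elements of $U$ has degree at least $2n$. Hence a linear map $\phi$ of degree zero on $U$ defines a dg extension of $a$ exactly when
$$d\phi(u)=a(r_0)+\sum_j a(r_j)\,\phi(u_j)
\qquad\text{whenever}\qquad
du\equiv r_0+\sum_j r_ju_j \pmod{R\otimes\Lambda^{\ge2}U}.$$
These equations are affine in $\phi$. Applying a $\mathbb Q$-linear retraction $\mathbb C\to\mathbb Q$ to a complex solution gives a rational one. This proves the claim.

Spatial realization gives a fibration $Z_0\to K(\mathbb Q^r,2)$ with $H^*(Z_0;\mathbb Q)=R_n$. Its fiber is simply connected, and the homotopy groups of the fiber are finite-dimensional rational vector spaces. Let $Z$ be the pullback of $Z_0$ to $BT=K(\mathbb Z^r,2)$. By the claim, $x$ lifts to $Z$. The space $Z$ is simply connected and has the rational cohomology of $Z_0$. The map $Z\to BT$ is an isomorphism on homology mod $p$, for every prime $p$.

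The space $B\mu_\infty^r$ is the homotopy fiber of $BT\to K(\mathbb Q^r,2)$, so its map to $BT$ lifts to $Z$. It is rationally acyclic, and its map to $BT$ is an isomorphism on homology mod $p$. Hence $H_*(Z,B\mu_\infty^r;\mathbb F_p)=0$ for all $p$, and therefore
$$H_j(Z,B\mu_\infty^r)\cong\widetilde H_j(Z;\mathbb Q).$$
These groups are torsion-free and vanish for $j>n$. Apply Lemma A.1 to a countable CW model of $Z$. ∎

### 3.2. Matching the normal bundle

**Proposition 3.2.** *Assume condition (3) of Theorem B. There are finite $N,k,m$ and a map $g:K\to BG$, with $G$ as in Section 2.2, such that:*

(a) *the bundle associated with $\mathbb C^N\oplus\mathbb C^k$ is stably isomorphic to $E$, and every $\ell_i$ is one of the $N$ coordinate line bundles;*

(b) *$g$ factors up to homotopy through a complex $X'$ obtained from a subcomplex of $W_m$ by attaching cells of dimension at most $n$, and $X'\to BG$ is the standard map on that subcomplex.*

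*Proof.* Take $(X,X_0)$ from Proposition 3.1. By hypothesis, $[E]$ is associated with a virtual representation $\xi=\sum a_\chi\chi$ of $T$. Here $\chi$ ranges over a finite set of characters, which we enlarge to contain the $r$ coordinate characters.

On $X_0$, each class $\chi-1$ has zero Chern character. Since $X_0$ is finite, one positive integer $t$ annihilates all these classes in $K^0(X_0)$. Choose positive integers $b_\chi\equiv a_\chi\pmod t$. Let $\chi_1,\dots,\chi_N$ be the list in which each $\chi$ occurs $b_\chi$ times.

The class $\xi-\sum_j\chi_j$ restricts on $X_0$ to a multiple of $1$. Up to a multiple of $1$, it is therefore represented by a vector bundle on $X$, of some rank $k$, that is trivial on $X_0$. Together with the line bundles $\chi_j$, this bundle defines a map $X\to BG$. Its composite $g$ with $K\to X$ satisfies (a). Its restriction to $X_0$ factors up to homotopy through $B\mu_\infty^N$.

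After a homotopy, $X\to BG$ extends to the adjunction space $X\cup_{X_0}B\mu_\infty^N$. Attach countably many $2$-cells to make this space simply connected, and call the result $Z'$. The map extends to $Z'$ because $BG$ is simply connected.

The relative cells of $(Z',B\mu_\infty^N)$ have dimension at most $n$. By Lemma 2.5, $H_n(Z',W_\infty)$ is free and $H_j(Z',W_\infty)=0$ for $n<j\le2n$. Apply Lemma A.1 to $W_\infty\to Z'$ and $K\to Z'$. The resulting finite subcomplex of $W_\infty$ lies in $W_m$ for some finite $m$, which proves (b). ∎

### 3.3. Proofs of the main theorems

*Proof of Theorem B.* Assume (1). Choose connections on the $\ell_i$ satisfying equation (1) of Section 1.1. Their curvatures are sections of $\Lambda^2B^\vee$. Since $B$ has rank $n$, condition (2) follows.

If (2) holds, the Chern forms define a morphism $R_n\to\Omega(M;\mathbb C)$. This gives (3).

Assume (3). Take $N,k,m,g$ and $X'$ from Proposition 3.2, and then $P$ from Proposition 2.3. By Lemma 2.4, the bundle over $X'$ with fiber $P$ has a section over the subcomplex lying in $W_m$. The remaining cells have dimension at most $n$ and $P$ is $(n-1)$-connected, so the section extends over $X'$.

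Pulling back to $M$ gives an equivariant map $\widehat M\to P$, where $\widehat M$ is classified by $g$. By Propositions 2.3(a) and 3.2(a), the bundle induced by $\nu$ is stably isomorphic to $E$. Both have rank $n$, and $BU(n)\to BU$ is $(2n+1)$-connected, so they are isomorphic.

Lemma 2.2 now gives a submersion $M\to[P/G]$ whose normal projection is homotopic to $\theta$. Each $\ell_i$ is induced by a character of $G$. By Lemma 2.1, the Lie pair and all the $\ell_i$ have zero Atiyah class. ∎

*Proof of Theorem A.* The manifold $M$ has the homotopy type of a finite complex of dimension at most $2n-1$. Apply Theorem B with $E=(T_M,J)$ and $\theta=\mathrm{id}$. A homotopy of surjections $T_M\to E$ consists of isomorphisms, so it induces a homotopy of almost complex structures. ∎

### 3.4. Applications

#### 3.4.1. Cohomological criteria

Suppose that $H^{\mathrm{even}}(M;\mathbb Z)$ is generated as a ring by $H^2(M;\mathbb Z)$. In the Atiyah–Hirzebruch spectral sequence, every even class is then represented by a polynomial in classes $\ell-1$. Hence line bundles generate $K^0(M)$.

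**Corollary 3.3.** *Let $M$ be as in Theorem A, with $H^{\mathrm{even}}(M;\mathbb Z)$ generated in degree two. Let $J$ be any almost complex structure, and put $d=\lfloor n/2\rfloor$.*

(a) *Suppose $M$ is formal. Then $J$ is homotopic to a complex structure for which $T_M$ and every topological line bundle admit holomorphic connections if and only if all products of $d+1$ classes in $H^2(M;\mathbb Q)$ vanish.*

(b) *Suppose $c_1(J)$ spans $H^2(M;\mathbb Q)$. Then $J$ is homotopic to a complex structure with zero Atiyah class if and only if $c_1(J)^{d+1}$ is torsion.*

*Proof.* Necessity follows from Chern–Weil theory. For sufficiency, choose line bundles $\ell_i$ whose classes generate $H^2(M;\mathbb Z)$. We verify condition (3) of Theorem B.

In (a), the hypothesis gives a morphism $R_n\to H^*(M;\mathbb Q)$, and formality does the rest.

In (b), write $c_1(\ell_i)=q_i\,c_1(J)$ rationally. Choose a form $\gamma$ representing $c_1(J)$ and a primitive of $\gamma^{d+1}$. They define a morphism from the Sullivan model of $\mathbb Q[y]/(y^{d+1})$ to $\Omega(M;\mathbb C)$. Precompose in the homotopy category with $x_i\mapsto q_iy$. ∎

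#### 3.4.2. Examples outside the Stein and flat cases

Let $n\ge5$, and let $p$ be a prime not dividing $n-1$. Let $M$ be the complement of the zero section in $\mathcal O(p,1)\to\mathbb P^{n-2}\times\mathbb P^1$, with its standard complex structure $J$. It is simply connected because the Euler class is primitive. With $u,v$ the hyperplane classes, the Gysin sequence shows that $H^*(M;\mathbb Z)$ contains
$$\mathbb Z[u,v]/(u^{n-1},v^2,pu+v)=\mathbb Z[u]/(u^{n-1},p^2u^2).$$

Put $\ell=\mathcal O(1,0)$. Topologically, $T_M\oplus\mathbb C\cong\ell^{\oplus(n-1)}\oplus(\ell^{-p})^{\oplus2}$. The real class $u=-v/p$ is represented by a form pulled back from $\mathbb P^1$, whose square is zero. By Theorem A, $J$ is homotopic to a complex structure with zero Atiyah class.

Here $c_1=(n-1-2p)u$, so $c_1^{n-2}\ne0$ in degree $2n-4>n$. Thus the new complex manifold has no holomorphic immersion into a Stein $n$-fold. Its tangent bundle has no flat connection either, since $M$ is simply connected and $c_1\ne0$.

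#### 3.4.3. No integral vanishing theorem

**Corollary 3.4.** *For every $n\ge3$, prime $p$ and integer $D$, there is a simply connected manifold with a transversely holomorphic foliation of complex codimension $n$ and zero Atiyah class whose Chern classes mod $p$ satisfy no polynomial relation in degrees at most $D$.*

*Proof.* Take $N=n$, $k=0$ and $m=p$ in Proposition 2.3. Let $X=(P\times Q')/G$, with $Q'$ a sufficiently connected manifold on which $G$ acts freely and properly. Then $X$ is simply connected and submerses onto $[P/G]$, so Lemma 2.1 applies.

By Proposition 2.3(b), $\mu_p^n$ has a fixed point in $P$. It gives a map $Q'/\mu_p^n\to X$ that pulls the normal bundle back, stably, to the standard representation. Finally, $H^*(BU(n);\mathbb F_p)\to H^*(B\mu_p^n;\mathbb F_p)$ is injective. ∎

## Appendix A. Factoring through cells of low dimension

**Lemma A.1.** *Let $n\ge3$, and let $W\to Z$ be a map of connected countable CW complexes, with $Z$ simply connected. Suppose that $H_n(Z,W)$ is torsion-free and that $H_j(Z,W)=0$ for $n<j<2n$.*

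*Then every map $K\to Z$ from a finite complex of dimension at most $2n-1$ factors up to homotopy through a finite complex $X$ obtained from a subcomplex $X_0\subset W$ by attaching cells of dimension at most $n$. The map $X\to Z$ extends the given map on $X_0$.*

*Proof.* Attach countably many cells of dimension at most $n-1$ to $W$ to obtain an $(n-1)$-connected map $W'\to Z$. Since $n\ge3$, $W'$ is simply connected. The group $H_{n-1}(W',W)$ is free, and the sequence
$$0\to H_n(Z,W)\to H_n(Z,W')\to H_{n-1}(W',W)$$
is exact. So $H_n(Z,W')$ is torsion-free. All other groups $H_j(Z,W')$ with $j<2n$ vanish.

By the Hurewicz theorem, $\pi_n(Z,W')=H_n(Z,W')$. Write this countable group as an increasing union of finitely generated free abelian groups $\Lambda_i$. Attach $n$-cells to $W'$ along a basis of $\Lambda_i$. This gives a complex $W^{(i)}$ mapping to $Z$, with $\pi_n(W^{(i)},W')=\Lambda_i$.

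Realizing the inclusions $\Lambda_i\subset\Lambda_{i+1}$ cell by cell gives maps $W^{(i)}\to W^{(i+1)}$ that are the identity on $W'$. They commute with the maps to $Z$ up to homotopy relative to $W'$. Their telescope $W^{(\infty)}$, formed relative to $W'$, therefore maps to $Z$.

By construction, $H_j(W^{(\infty)},W')\to H_j(Z,W')$ is an isomorphism for $j<2n$. Both $W^{(\infty)}$ and $Z$ are simply connected, so $W^{(\infty)}\to Z$ is $(2n-1)$-connected. Hence $K\to Z$ lifts to $W^{(\infty)}$.

By compactness, the lift lies in a finite part of the telescope, which deforms onto some $W^{(i)}$. Let $X\subset W^{(i)}$ be a finite subcomplex containing the image, and put $X_0=X\cap W$. ∎
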